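# A short proof of the characterization of 1-perfectly orientable $K_4$-minor-free and outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Hartinger, Kos and Milanič characterized the 1-perfectly orientable $K_4$-minor-free and outerplanar graphs by forbidden induced minors, by their blocks, and by a construction. We give a short, self-contained proof of both theorems. The main observation is that, in the relevant graphs, a hole survives the contraction of any edge not on it. Two holes can therefore be contracted directly to a forbidden induced minor.

## 1. The theorems

Graphs are finite and simple. An orientation is *1-perfect* if every out-neighbourhood is a clique, where the empty set counts as a clique. An *induced minor* is obtained by deleting vertices and contracting edges. A *hole* is an induced cycle of length at least four. A vertex set $D$ is *connected* if it is nonempty and induces a connected graph. We write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$.

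Let $F_1$ consist of two 4-cycles glued along an edge, and $F_2$ of two 4-cycles glued at a vertex. We use three operations:

- $(A_1)$: add a new vertex adjacent to exactly one vertex.
- $(A_2)$: add a new vertex adjacent to exactly the two ends of an edge.
- $(A_2')$: apply $(A_2)$ to an edge that lies in at most one induced cycle.

A *2-tree* is a graph built from $K_2$ by operations $(A_2)$. A *hollowed 2-tree* is a graph built from a cycle of length at least four by operations $(A_2)$.

**Theorem 1.** *For a connected $K_4$-minor-free graph $G$, the following are equivalent.*

1. *$G$ has a 1-perfect orientation.*
2. *None of $K_{2,3}$, $F_1$, $F_2$ is an induced minor of $G$.*
3. *Every block of $G$ is a 2-tree, except possibly one, which is $K_1$ or a hollowed 2-tree.*
4. *$G$ can be built from $K_1$ or a cycle by operations $(A_1)$ and $(A_2)$.*
5. *$G$ has at most one hole.*

**Theorem 2.** *For a connected outerplanar graph $G$, the same equivalences hold with $(A_2')$ in place of $(A_2)$ in condition (4).*

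### Previous work

The equivalences of (1)–(4) are the main results of Brešar, Hartinger, Kos and Milanič [2, Theorems 5.4 and 6.1]. Theirs is the only proof I know, although I could not search the literature while writing.

Their proof uses the structure theorems for graphs of separability at most 2 (Cicalese and Milanič [3]) and for cyclically orientable graphs (Gurvich [6], Speyer [8]) to classify the biconnected graphs. It then classifies the rooted biconnected graphs and combines the blocks through a reduction theorem about sinks and orientations of the block tree. This takes about a dozen auxiliary results. It also uses Menger's theorem, Dirac's theorem on chordal graphs [5], and the obstructions of Hartinger and Milanič [7].

Condition (5) also has a history. Bang-Jensen, Huang and Prisner [1] showed that graphs with a unique hole are 1-perfectly orientable. The implication (2)⇒(5) is Lemma 4.5 of [2], where it is deduced from the classification of the biconnected graphs.

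### What is new

The contribution is the proof. We establish (2)⇒(5) first, by a direct contraction argument, and obtain the structure from it by removing one vertex at a time. This needs no structure theorem, no rooted graphs, no analysis of sinks, and no separate biconnected case. For Theorem 2, an observation about faces replaces the analysis of intersecting cycles in [2].

The proof of Theorem 1 has one lemma and invokes no result from the literature.

## 2. Proof of Theorem 1

We prove (1)⇒(2)⇒(5)⇒(4)⇒(1) and (4)⇒(3)⇒(5). The lemma is an attachment argument of a standard kind (compare [4]).

**Lemma.** *Let $G$ be a $K_4$-minor-free graph satisfying (2) or (5). If $C$ is a hole and $D$ is a connected set disjoint from $C$, then the neighbours of $D$ on $C$ form a clique.*

*Proof.* The set $D$ has at most two neighbours on $C$, since three would give a $K_4$ minor. Suppose it has two nonadjacent ones, $x$ and $y$. Then $C$ and a shortest $x$–$y$ path with interior in $D$ together induce a subdivision of $K_{2,3}$. This subgraph contracts to $K_{2,3}$ and has three holes, so both (2) and (5) fail. ∎

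### (1)⇒(2)

This implication is due to Hartinger and Milanič [7]. We include a proof.

Deleting a vertex keeps an orientation 1-perfect. To contract an arc $u\to v$, delete $u$ and add an arc $x\to v$ for each neighbour $x\ne v$ of $u$ that was not adjacent to $v$. Each such $x$ had $x\to u$, because the out-neighbours of $u$ form a clique containing $v$. Thus every new out-neighbourhood is contained in the image of the old one under the contraction, and so is a clique. Hence (1) passes to induced minors.

In a 1-perfect orientation of a triangle-free graph, all out-degrees are at most one, so $|E|\le |V|$. But $K_{2,3}$, $F_1$ and $F_2$ are triangle-free and have $|E|=|V|+1$.

### (2)⇒(5)

Let $G$ be a counterexample with the fewest vertices, and let $C$ and $C'$ be distinct holes of $G$.

*If the holes meet, they meet in one vertex or one edge.* Since $C$ is induced and $C'\neq C$, some vertex of $C'$ is outside $C$. Let $P$ be a maximal subpath of $C'$ disjoint from $C$. The vertices just before and after $P$ on $C'$ lie on $C$, so by the Lemma they are equal or adjacent. As $C'$ has no chord, they are the only vertices of $C'$ outside $P$.

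*Every edge of $G$ lies on $C$ or $C'$.* Suppose the edge $uv$ lies on neither, and contract it. Since $C$ is induced, at most one end of $uv$ is on $C$. If neither is, then $C$ is unaffected. If, say, $u$ is on $C$, then by the Lemma with $D=\{v\}$, every other neighbour of $v$ on $C$ is already adjacent to $u$, so no chord appears. Thus $C$ remains a hole, and likewise so does $C'$. They now share at most three vertices, so they remain distinct. Contraction preserves connectedness, $K_4$-minor-freeness and (2), so $G/uv$ is a smaller counterexample, a contradiction.

Since $G$ is connected, it therefore consists of two holes glued along an edge or at a vertex. Contracting each to length four gives $F_1$ or $F_2$, contrary to (2).

### (5)⇒(4)

We adapt a standard argument for finding a simplicial vertex in a chordal graph (compare [5]). Use induction on $|V(G)|$, and assume that $G$ is neither $K_1$ nor a cycle. Let $Z$ be the vertex set of the hole, with $Z=\emptyset$ if there is none.

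Choose a smallest connected set $D\subseteq V(G)\setminus Z$ such that $N(D)$ is a clique. Such sets exist: any component of $G-Z$ qualifies, trivially if $Z=\emptyset$ and by the Lemma otherwise. Since $G$ has no $K_4$ minor, $|N(D)|\le 2$.

Some $v\in D$ is adjacent to all of $N(D)$. This is clear if $|N(D)|\le1$. If $N(D)=\{x,y\}$, take a shortest $x$–$y$ path with nonempty interior contained in $D$. Together with the edge $xy$ it forms an induced cycle. This cycle meets $D$, so it is not the hole. It is therefore a triangle $xvy$.

Any component of $G[D\setminus\{v\}]$ would have its neighbourhood inside the clique $N(D)\cup\{v\}$, contradicting the choice of $D$. Hence $D=\{v\}$, and the neighbours of $v$ form a clique of size one or two. So $G-v$ is connected, and $G$ arises from it by $(A_1)$ or $(A_2)$. Apply the induction hypothesis to $G-v$.

### (4)⇒(1)

Orient the initial cycle, if there is one, cyclically. Whenever a vertex is added, direct its edges away from it. Its out-neighbourhood is a clique, and no other out-neighbourhood changes.

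### (4)⇒(3)

Condition (3) holds for $K_1$ and for cycles, a triangle being a 2-tree. Operation $(A_1)$ creates a block $K_2$. Operation $(A_2)$ acts as $(A_2)$ on the block containing the chosen edge and leaves the other blocks unchanged. Both therefore preserve (3).

### (3)⇒(5)

Operation $(A_2)$ creates no hole, so a 2-tree has no hole and a hollowed 2-tree has exactly one. Every hole of $G$ lies within a block, so $G$ has at most one. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Outerplanar graphs are $K_4$-minor-free, so Theorem 1 applies. Since $(A_2')$ is a special case of $(A_2)$, it suffices to show that every step $(A_2)$ in a construction of $G$ is a step $(A_2')$.

Draw $G$ in the plane with all vertices on the outer face. An induced cycle has no vertex inside it and no chord, so its interior is a face. Hence every edge lies in at most two induced cycles of $G$.

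All graphs in the construction are induced subgraphs of $G$. Applying $(A_2)$ to an edge puts it in a new triangle, so before that step it lay in at most one induced cycle. ∎
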